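\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\T}{{\bf T}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\m}{{\bf m}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pb}[2]{\{#1,#2\}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\defn}[1]{{\em #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Invariant tori for Zeitlin's model]{Invariant tori for Zeitlin's
  model of an ideal fluid on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper shows that Zeitlin's Casimir-preserving matrix model of the
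  Euler equations on the sphere violates the ergodic hypothesis of
  statistical hydrodynamics at every resolution $N\ge5$. Almost every
  spectrally stable zonal flow is a point of density $1$ of the KAM tori
  in its coadjoint orbit. As a result, almost every coadjoint orbit has a
  positive measure set of energy-momentum levels that are nearly filled by
  invariant tori. The linear frequencies of zonal flows satisfy resonance
  relations identically. Non-degeneracy is proven in spite of this, from
  the monodromy of the frequencies and the poles of the Birkhoff
  invariants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Statistical hydrodynamics describes the late stages of a two-dimensional
ideal flow by averaging over all states that share its conserved
quantities~\cite{Onsager,Miller,RS}. To identify these averages with time
averages is to make an ergodic hypothesis. The hypothesis has a precise
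meaning in the model of Zeitlin~\cite{Z91,Z04}, where the vorticity on the
sphere is replaced by a traceless Hermitian $N\times N$ matrix $W$ and the
vorticity equation by
\begin{align}\label{eq:zeitlin}
  \dot W &= \mathrm{i}\,[AW,W], &&\text{where } A=N(-\Delta)^{-1}.
\end{align}
Here $\Delta$ is the matrix Laplacian of Hoppe \& Yau~\cite{HY}, and the
factor $N$ fixes the unit of time. Suitably scaled solutions converge to
Euler flows on bounded time intervals as $N\to\infty$~\cite{MV26}.

The flow of \eqref{eq:zeitlin} conserves the energy $H$, the angular
momentum $L\in\R^3$ and the eigenvalues of $W$, which stand for the
Casimir functions of the fluid. The matrices with given eigenvalues form a
\defn{coadjoint orbit}. This is a compact symplectic manifold, so each
regular level set of $(H,L)$ in it carries an invariant microcanonical
measure. The ergodic hypothesis asserts that, for almost all values of the
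conserved quantities, this measure is ergodic, at least modulo rotations
about the axis $L$.

Simulations speak against the hypothesis. Modin \& Viviani~\cite{MV20}
find that solutions of \eqref{eq:zeitlin} settle into a nearly
quasi-periodic motion of a few vortices, and they explain this
heuristically by KAM theory. Dritschel, Qi \& Marston~\cite{DQM} observe
persistent unsteadiness with other numerical methods. The present paper
proves that the hypothesis is false.

A \defn{zonal flow} is a diagonal matrix $w$. It is an equilibrium of
\eqref{eq:zeitlin}, and it is \defn{spectrally stable} if the
linearization at $w$ has purely imaginary spectrum. Let $O_w$ be the
coadjoint orbit of $w$. Every orbit contains a spectrally stable zonal
flow, namely the one with decreasing entries. ``Almost every'' refers to
Lebesgue measure on the entries of $w$. Throughout,
\[ n=\tfrac12N(N-1)-1, \]
so a generic orbit has dimension $2n+2$ and its energy-momentum levels
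have dimension $2n-2$.

\begin{theorem}\label{thm:main}
  Let $N\ge5$. There is a rotation-invariant Borel set $\mathcal T$ which
  is a union of real-analytic invariant $n$-tori of \eqref{eq:zeitlin},
  each carrying a linear flow, with the following property. For almost
  every spectrally stable zonal flow $w$, the set $\mathcal T\cap O_w$ has
  Lebesgue density $1$ in $O_w$ at the point $w$.
\end{theorem}

\begin{corollary}\label{cor:main}
  Let $N\ge5$ and $0<\delta<1$. For almost every coadjoint orbit there is
  a positive measure set of values of $(H,L)$ such that $\mathcal T$
  carries more than $1-\delta$ of the microcanonical probability measure.
  On these levels the flow is not ergodic, even modulo rotations about
  $L$.
\end{corollary}

The corollary is proven with levels where $|L|$ is nearly maximal, but the
theorem also gives tori at the opposite extreme, where $|L|/\sqrt H$ is
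arbitrarily small (remark~\ref{rem:two-vortices}). No claim is made about
every level, about the level $L=0$ itself, or about uniformity in $N$.

Khanin~\cite{Khanin} constructs KAM tori for point vortices, and Berti,
Hassainia \& Masmoudi~\cite{BHM} construct quasi-periodic vortex patches
of the planar Euler equations. Khesin, Kuksin \& Peralta-Salas~\cite{KKP}
prove a topological form of non-ergodicity in three dimensions. Arguments
against ergodicity in two dimensions are reviewed
in~\cite[\S 3.1.2]{BV}. For Zeitlin's model, Melzi \& Modin~\cite{MM}
prove Arnold stability of certain steady states, Vrabel~\cite{Vrabel}
studies the linearization at zonal flows as $N\to\infty$, and Chok \&
Petzinna~\cite{CP} prove that the microcanonical measures at $L=0$
concentrate in that limit. These results do not decide whether a
microcanonical measure is ergodic, and a positive measure set of tori does
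not appear to have been known for any $N\ge5$.

The proof of Theorem~\ref{thm:main} has three steps. First, the theorem is
reduced to a non-degeneracy condition of R\"ussmann's
type~\cite{Russmann}, with the entries of $w$ as parameters. Second, the
monodromy of the linear frequencies shows that the only linear relations
among them come from traces. Such relations do exist
(remark~\ref{rem:resonances}). Third, the Birkhoff invariants are
continued analytically to a three-wave resonance, where their poles
exclude the remaining relations.

Each step has precedents. The trace relations resemble Herman's resonance
in the planetary problem~\cite{Fejoz,ChPi}. Procesi \& Procesi~\cite{PP}
use irreducibility of characteristic polynomials to verify non-resonance
for the Schr\"odinger equation. F\'ejoz~\cite{Fejoz} and
Butler~\cite{Butler} verify non-degeneracy by continuing a supposed
degeneracy to a singular limit. The use of poles on resonant manifolds as
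obstructions is familiar from the work of Zakharov \& Schulman~\cite{ZS}.

The paper is arranged as follows: \S~\ref{sec:model} defines the model;
\S~\ref{sec:prelims} computes the linearization and normal form at a zonal
flow; \S~\ref{sec:waves} derives Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} from two non-degeneracy conditions;
\S~\ref{sec:nondeg} verifies these conditions.

\section{Zeitlin's Model}\label{sec:model}

From now on $N\ge5$. Let $b_j=j(N-j)$ and let $E_{jk}$ be the matrix
units. The Hermitian spin matrices $S_1,S_2,S_3$ are defined by
$S_\pm=S_1\pm\mathrm{i}S_2$ and
\[ S_3=\sum_j\left(\tfrac{N+1}2-j\right)E_{jj},\qquad
   S_+=\sum_j\sqrt{b_j}\,E_{j,j+1},\qquad S_-=S_+^{\mathsf T}. \]
They generate an action of $\mathrm{SO}(3)$ by conjugation. The Laplacian
is
\begin{equation}\label{eq:laplacian}
  -\Delta X=\sum_{a=1}^3[S_a,[S_a,X]]
  =\tfrac{N^2-1}2X-2S_3XS_3-S_+XS_--S_-XS_+ .
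\end{equation}
It is invertible on traceless matrices, and it commutes with rotations and
with transposition. The energy and angular momentum are
\[ H=\tfrac12\tr(W\,AW),\qquad L_a=\tr(S_aW). \]

It is convenient to complexify. Give $\mathfrak{sl}(N,\C)$ the holomorphic
Poisson bracket $\pb fg=\tr(W[\nabla f,\nabla g])$, where
$\D f=\tr(\nabla f\,\D W)$. The hamiltonian vector field of $H$ is
\begin{equation}\label{eq:complex}
  W'=[AW,W],
\end{equation}
and \eqref{eq:zeitlin} is its restriction, in imaginary time, to Hermitian
matrices. Transposition reverses the direction of \eqref{eq:complex}.

A matrix $X$ lies \defn{on the $m$-th diagonal} if $[S_3,X]=mX$. For
$m\ge0$ it is identified with the vector $X_j=X_{j,j+m}$,
$1\le j\le N-m$. The operator $A$ preserves each diagonal, and $A_m$
denotes its matrix on the $m$-th. Let $Z$ be the space of complex zonal
flows. These are written as vectors $w=\sum w_je_j\in\C^N$ modulo
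constants.

\section{Preliminary Materials}\label{sec:prelims}

\subsection{The linearization}

Define linear forms on $Z$ by
\begin{align}\label{eq:uqd}
  u_j&=\frac1j\sum_{i\le j}w_i-\frac1{N-j}\sum_{i>j}w_i, &
  q_{m,j}&=\sum_{i=j}^{j+m-1}u_i, &
  d_{m,j}&=w_j-w_{j+m}.
\end{align}
The index $m$ is dropped when it is fixed. For each $m\ge1$ the forms
$d_1,\dots,d_{N-m}$ are linearly independent.

\begin{lemma}\label{lem:green}
  If $w\in Z$ and $p=Aw$, then $p_j-p_{j+1}=u_j$. For $m\ge1$, the matrix
  $A_m$ is symmetric and
  \begin{equation}\label{eq:green}
    (A_m)_{jl}=\frac1m\,\frac{g_l}{g_j}\quad(j\le l),\qquad\text{where }
    g_j=\prod_{i=j}^{j+m-1}\sqrt{\frac{N-i}{i}} .
  \end{equation}
\end{lemma}

\begin{proof}
  Put $k=j+m$. On the $m$-th diagonal, \eqref{eq:laplacian} reads
  \begin{align*}
    (-\Delta X)_j&=D_jX_j-\sqrt{b_jb_k}\,X_{j+1}
                   -\sqrt{b_{j-1}b_{k-1}}\,X_{j-1},\\
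    D_j&=j(N-k)+(k-1)(N-j+1)=k(N-j)+(j-1)(N-k+1).
  \end{align*}
  For $m=0$ and traceless $w$, summation gives
  $b_j(p_j-p_{j+1})=N(w_1+\dots+w_j)$, which is the first claim. For
  $m\ge1$ and $j<N-m$ one has
  \[ \sqrt{b_jb_k}\;g_{j+1}/g_j=j(N-k),\qquad
     \sqrt{b_jb_k}\;g_j/g_{j+1}=k(N-j). \]
  Hence $\Delta g$ vanishes in the rows $j>1$ and $\Delta(1/g)$ vanishes
  in the rows $j<N-m$. So $-\Delta$, applied to column $j$ of
  \eqref{eq:green}, vanishes outside row $j$. In row $j$ it equals
  $(D_j-j(N-k)-(j-1)(N-k+1))/m=N$.
\end{proof}

The linearization of \eqref{eq:complex} at $w\in Z$ is
$X\mapsto[Aw,X]+[AX,w]$. It vanishes on $Z$. On the $m$-th diagonal,
$1\le m\le N-1$, it is
\begin{equation}\label{eq:M}
  M_m(w)=\diag(q_{m,j})-\diag(d_{m,j})\,A_m,
\end{equation}
and on the transposed diagonal it is $-M_m(w)$. A real $w$ is therefore
spectrally stable exactly when every $M_m(w)$ has real spectrum. If $w$ is
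strictly decreasing, then conjugation by $\diag(\sqrt{d_j})$ makes $M_m$
symmetric. So such $w$, and their limits, are spectrally stable.

\begin{definition}
  A zonal flow $w\in Z$ is \defn{simple} if each $M_m(w)$ has simple
  spectrum. It is \defn{regular} if, in addition, its entries are
  distinct.
\end{definition}

Rotational symmetry implies that $M_1$ has the null vector
$[w,S_+]=(\sqrt{b_j}\,d_{1,j})$. Conservation of $\tr(S_-W)$ implies that
it has the left null vector $(\sqrt{b_j})$. At a simple $w$, discard this
zero eigenvalue and index the other eigenvalues of $M_1,\dots,M_{N-1}$ by
\defn{modes} $\alpha$. A mode has a \defn{wave number} $m_\alpha$ and a
\defn{frequency} $\omega_\alpha$, which is an eigenvalue of
$M_{m_\alpha}$. The modes of wave number $m$ form the \defn{$m$-th block}.
Its size is
\[ n_1=N-2,\qquad n_m=N-m\quad(m\ge2), \]
so there are $n$ modes in all. Write $\omega=(\omega_\alpha)$,
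$\m=(m_\alpha)$, $|k|=\sum|k_\alpha|$ and
\[ \Lambda=\set{k\in\Z^n\mid k\cdot\m=0}. \]

\subsection{The polar vortex}

\begin{lemma}\label{lem:perturb}
  Fix $m$ and $l$, and suppose that $d_i(w)=0$ for all $i\ne l$. The
  eigenvalues of $M_m(w)$ are $q_l-d_l/m$ and the $q_j$, $j\ne l$. If such
  a $q_j$ is simple, then the eigenvalue that continues it has the
  differential $q_j-a_j(w)\,d_j$ at $w$, where
  \begin{equation}\label{eq:a}
    a_j(w)=\frac1m+\frac{d_l\,(A_m)_{lj}^2}{q_l-d_l/m-q_j}\bigg|_w .
  \end{equation}
  Its left eigenvector is the $j$-th coordinate. Its right eigenvector
  $X$, normalized by $X_j=1$, is supported on $\set{j,l}$ and satisfies
  $(A_mX)_j=a_j(w)$.
\end{lemma}

\begin{proof}
  Only row $l$ of \eqref{eq:M} has off-diagonal entries. This gives the
  eigenvalues, the left eigenvector, and
  $X_l=d_l(A_m)_{lj}/(q_l-d_l/m-q_j)$. Since $M_m$ is linear in $w$, the
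  derivative of the eigenvalue in the direction $v$ is $(M_m(v)X)_j$.
\end{proof}

The flow $e_1$ is a vortex at the north pole, with $u_j(e_1)=1/j$. Let
$h_m=1+\frac12+\dots+\frac1m$ and $h_0=0$. By Lemma~\ref{lem:perturb}, the
eigenvalues of $M_m(e_1)$ are
\begin{equation}\label{eq:spectrum}
  \lambda_{m,1}=h_{m-1},\qquad
  \lambda_{m,j}=\frac1j+\dots+\frac1{j+m-1}\quad(2\le j\le N-m).
\end{equation}
They decrease strictly for $j\ge2$. Also $\lambda_{1,1}=0$, while
\begin{equation}\label{eq:gap}
  \lambda_{m,1}-\lambda_{m,2}=1-\tfrac1m-\tfrac1{m+1}\ge\tfrac16
  \qquad(m\ge2).
\end{equation}
Thus $e_1$ is simple. The set $\mathcal U$ of simple flows is therefore
the complement of a proper algebraic subset of $Z$.

Near $e_1$, label the modes by the pairs $(m,j)\ne(1,1)$, so that
$\omega_{m,j}(e_1)=\lambda_{m,j}$. For $j\ge2$ let $a_{m,j}$ be the number
\eqref{eq:a} at $e_1$. Then
\begin{equation}\label{eq:domega}
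  \D\omega_{m,j}\big|_{e_1}=q_{m,j}-a_{m,j}\,d_{m,j}\qquad(j\ge2),
\end{equation}
and \eqref{eq:green} and \eqref{eq:gap} give
\begin{equation}\label{eq:a-values}
  a_{1,j}=\frac{j-1}{N-1},\qquad
  0<a_{m,j}-\frac1m\le6\,(A_m)_{1j}^2\quad(m\ge2).
\end{equation}
The following entries of \eqref{eq:green} will be needed:
\begin{gather}\label{eq:entries}
  (A_m)_{1,N-m}^2=\frac1{m^2\binom{N-1}m^2},\qquad
  (A_m)_{1,N-m-1}^2=\frac{m+1}{m^2\binom{N-1}m\binom{N-2}m},\\
  \notag (A_2)_{12}^2=\frac{N-3}{12(N-1)} .
\end{gather}
In particular,
\begin{equation}\label{eq:a2}
  \tfrac12<a_{2,N-2}\le\tfrac{13}{24}.
\end{equation}

\subsection{The normal form}\label{sec:normal-form}

Let $w$ be regular. The zero eigenvalue of $M_1$ is simple, so its left
and right eigenvectors have a non-zero pairing. This pairing is
$\sum b_jd_{1,j}=2L_3(w)$. Consequently
\[ \Sigma_w=\set{W\text{ conjugate to }w\mid L_1(W)=L_2(W)=0} \]
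is, near $w$, a complex symplectic manifold of dimension $2n$. It is
invariant under the flows of $H$ and $L_3$. On its tangent space at $w$,
the two linearized flows have the simple joint spectrum
$\pm(\omega_\alpha,m_\alpha)$. The equivariant Darboux theorem gives local
coordinates on $\Sigma_w$, holomorphic in $w$, with
$z_\alpha'=\partial H/\partial\zeta_\alpha$,
$\zeta_\alpha'=-\partial H/\partial z_\alpha$ and
\[ H=H(w)+\omega\cdot I+H_3+H_4+\cdots,\qquad
   L_3=L_3(w)+\m\cdot I,\qquad I_\alpha=z_\alpha\zeta_\alpha . \]
Call these \defn{adapted coordinates}. Every monomial $z^a\zeta^b$ in $H$
has $a-b\in\Lambda$. Hence
\[ H_3=\sum_T\left(V_T\,z_\alpha z_\beta\zeta_\gamma
   +V_T'\,\zeta_\alpha\zeta_\beta z_\gamma\right), \]
where the sum is over the \defn{triads} $T=(\set{\alpha,\beta},\gamma)$,
which are defined by $m_\alpha+m_\beta=m_\gamma$. The case $\alpha=\beta$
is allowed. Put $\delta_T=\omega_\alpha+\omega_\beta-\omega_\gamma$.

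\begin{definition}
  A regular zonal flow is \defn{non-resonant} if $k\cdot\omega\ne0$ for
  all $k\in\Lambda$ with $0<|k|\le4$.
\end{definition}

The product of these $k\cdot\omega$ is symmetric in each block, so it is a
polynomial in $w$. If there is one non-resonant flow, then the
non-resonant flows form a connected, dense, open subset of $Z$ that
contains almost every real zonal flow.

Near a non-resonant $w$, Birkhoff's normalization can be carried out among
functions that commute with $L_3$. It yields adapted coordinates in which
\begin{equation}\label{eq:bnf}
  H=H(w)+\omega(w)\cdot I+\tfrac12I\cdot B(w)I+O(|z|+|\zeta|)^5 .
\end{equation}
By uniqueness of the Birkhoff invariants, the symmetric matrix $B$ depends
only on $w$ and the labelling of the modes. It therefore continues
analytically, together with $\omega$, along any path of non-resonant
flows.

\begin{lemma}\label{lem:poles}
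  Fix adapted coordinates near a regular flow, a mode $\alpha$ with
  $m_\alpha=1$, and $k\in\C^n$. There is a holomorphic function $f$ near
  that flow such that, at the non-resonant points,
  \begin{equation}\label{eq:poles}
    (Bk)_\alpha=f-\sum_{T=(\set{\alpha,\beta},\gamma)}
    k_T\,\frac{V_TV_T'}{\delta_T},\qquad
    k_T=\begin{cases}k_\gamma-k_\beta&\beta\ne\alpha,\\
                     4k_\gamma-2k_\alpha&\beta=\alpha.\end{cases}
  \end{equation}
\end{lemma}

\begin{proof}
  The time-$1$ map of
  $F=\sum_T(V_Tz_\alpha z_\beta\zeta_\gamma
  -V_T'\zeta_\alpha\zeta_\beta z_\gamma)/\delta_T$
  removes $H_3$ and replaces $H_4$ by $H_4+\frac12\pb{H_3}F$. The part of
  $\frac12\pb{H_3}F$ that depends only on $I$ is
  \[ -\sum_T\frac{V_TV'_T}{\delta_T}
     \left(\partial_{I_\alpha}+\partial_{I_\beta}-\partial_{I_\gamma}\right)
     (I_\alpha I_\beta I_\gamma). \]
  Apply $k\cdot\partial_I$ and differentiate in the action of the fixed
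  mode. A mode of wave number $1$ is never the third member of a triad.
\end{proof}

\begin{lemma}\label{lem:coupling}
  Let $w$ be regular and let $T=(\set{\alpha,\beta},\gamma)$ be a triad
  with $\alpha\ne\beta$ and $\delta_T(w)=0$. Let $X_\alpha,X_\beta$ be
  right eigenvectors and $Y_\gamma$ a left eigenvector of these modes.
  Then $V_T(w)$ and $V_T'(w)$ are non-zero multiples of
  \begin{equation}\label{eq:coupling}
    Y_\gamma\left([AX_\alpha,X_\beta]+[AX_\beta,X_\alpha]\right).
  \end{equation}
\end{lemma}

\begin{proof}
  Expand $W\in\Sigma_w$ in the adapted coordinates. After rescaling the
  eigenvectors, the coefficient of each $z_\sigma$ is $X_\sigma$. Let $X$
  be the coefficient of $z_\alpha z_\beta$. The terms in
  $z_\alpha z_\beta$ of \eqref{eq:complex} give
  \[ (\omega_\alpha+\omega_\beta)X
     +\sum_{\sigma}V_{(\set{\alpha,\beta},\sigma)}X_\sigma
     =M_{m_\gamma}X+[AX_\alpha,X_\beta]+[AX_\beta,X_\alpha]. \]
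  When $Y_\gamma$ is applied, the terms in $X$ cancel. This proves the
  claim for $V_T$. The terms in $\zeta_\alpha\zeta_\beta$, transposed,
  prove it for $V_T'$.
\end{proof}

\section{Weakly Coupled Waves}\label{sec:waves}

Near a spectrally stable zonal flow, the modes are weakly coupled
oscillators. Some combinations of their frequencies vanish in the linear
approximation, and so are much smaller than others. The next lemma allows
for this by placing no upper bound on the frequency vector. Its proof is
Kolmogorov's iteration with R\"ussmann's measure estimate, each small
divisor being measured on its own scale.

\subsection{A KAM lemma}

Let $\Pi$ be a product of compact intervals and let $\mathcal V$ be a
finite-dimensional space of real-analytic functions on $\Pi$, with the
supremum norm $|\cdot|_\Pi$. By analyticity and compactness, there are
$\mu\ge1$ and $c_1>0$ such that
\begin{equation}\label{eq:index}
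  \max_{|b|\le\mu}|\partial^bf(\xi)|\ge c_1|f|_\Pi
  \qquad(f\in\mathcal V,\ \xi\in\Pi).
\end{equation}
Consider real functions of $(x,y,\xi)\in\T^n\times\R^n\times\Pi$ that are
$C^{\mu+1}$ in $\xi$, are holomorphic on
$\set{|\mathrm{Im}\,x_\alpha|<\rho,\ |y_\alpha|<\rho}$, and have their
Fourier modes in $\Lambda$. Let $\|\cdot\|_\rho$ be the supremum on this
domain of the $\xi$-derivatives of order at most $\mu+1$.

\begin{lemma}\label{lem:kam}
  Given $c_0,C_0>0$, there are $\kappa,C>0$ such that the following holds
  for all small $\eta>0$. Let $\mathcal H=\Omega(\xi)\cdot y+Q+R$, where
  \begin{enumerate}
  \item $\Omega\in\mathcal V^n$ and $|k\cdot\Omega|_\Pi\ge c_0|k|$ for all
    $k\in\Lambda$;
  \item $Q=O(|y|^2)$, $\|Q\|_1\le C_0$ and $\|R\|_1\le\eta$.
  \end{enumerate}
  Then there are a compact set $\Pi'\subset\Pi$, whose complement has
  measure at most $C\eta^\kappa$, and a map
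  $K:\T^n\times\Pi\to\T^n\times\R^n$ within $\eta^{1/2}$ of
  $(x,\xi)\mapsto(x,0)$ in $C^1$. For $\xi\in\Pi'$, $K(\cdot,\xi)$ is a
  real-analytic embedding that conjugates a linear flow to the flow of
  $\mathcal H$. Its image is invariant under the translations
  $x\mapsto x+t\m$.
\end{lemma}

\begin{proof}
  Put $\tau=(n+1)\mu$, $\rho_l=\frac12(1+2^{-l})$ and
  $\gamma_l=2^{-l}\gamma$, with $\gamma\in(0,1)$ to be chosen. Let $\chi$
  be a smooth even function that is $0$ on $[-\frac12,\frac12]$ and $1$
  outside $(-1,1)$. Additive constants in hamiltonians are ignored. We
  construct, for all $\xi\in\Pi$,
  \[ \mathcal H_l=\Omega_l\cdot y+Q_l+R_l, \]
  where $Q_l=O(|y|^2)$, $R_l$ is affine in $y$, and
  \begin{equation}\label{eq:induction}
    \|\Omega_l-\Omega\|\le\eta^{1/2},\qquad \|Q_l\|_{\rho_l}\le C_0+1 .
  \end{equation}
  To start, move the part of $R$ that is $O(|y|^2)$ into $Q$. Write
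  $\eta_l=\|R_l\|_{\rho_l}$, so $\eta_0\le C\eta$.

  For $k\in\Lambda\setminus0$ let $s_k=|k\cdot\Omega|_\Pi$ and
  $f_{k,l}=k\cdot\Omega_l/s_k$. By hypothesis (1) and
  \eqref{eq:induction}, $f_{k,l}$ differs from a unit vector of
  $\mathcal V$ by $O(\eta^{1/2})$ in $C^{\mu+1}$. So, uniformly in $k$ and
  $l$,
  \begin{equation}\label{eq:divisors}
    \|f_{k,l}\|\le C,\qquad
    \max_{|b|\le\mu}|\partial^bf_{k,l}|\ge c_1/2\quad\text{on }\Pi .
  \end{equation}
  Define an operator on Fourier series by
  \[ \mathcal DU=\sum_{k\in\Lambda\setminus0}
     \frac{\chi(|k|^\tau f_{k,l}/\gamma_l)}{\mathrm{i}\,s_kf_{k,l}}\,
     U_k\,e^{\mathrm{i}k\cdot x}. \]
  Its $k$-th multiplier has norm at most $C(|k|^\tau/\gamma_l)^{\mu+2}$.
  On the set
  \[ \Pi_l=\set{\xi\mid|f_{k,l}(\xi)|\ge\gamma_l|k|^{-\tau}
     \text{ for all }k\in\Lambda\setminus0} \]
  one has $\Omega_l\cdot\partial_x\mathcal DU=U-\bar U$, where $\bar U$ is
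  the mean over $x$.

  Use the bracket
  $\pb fg=\partial_xf\cdot\partial_yg-\partial_yf\cdot\partial_xg$. Let
  $F^0=\mathcal D(R_l|_{y=0})$, let $P$ be the part of $\pb{Q_l}{F^0}$
  that is linear in $y$, and set
  \[ U=R_l+P,\qquad F=\mathcal DU,\qquad G=\bar U-U+\pb{Q_l+R_l}F . \]
  Then $F$ is affine in $y$ and $F|_{y=0}=F^0$. With $\varphi_l^t$ the
  flow of $F$, define
  \begin{align*}
    \mathcal H_{l+1}&=\mathcal H_l+G
        +\int_0^1(1-t)\,\pb GF\circ\varphi_l^t\,\D t\\
    &=\left(\Omega_l\cdot y+\bar U\right)+\left(Q_l+\pb{Q_l}F-P\right)\\
    &\qquad+\Big(\pb{R_l}F+\int_0^1(1-t)\,\pb GF\circ\varphi_l^t\,\D t\Big).
  \end{align*}
  On $\Pi_l$, $G=\pb{\mathcal H_l}F$, so there
  $\mathcal H_{l+1}=\mathcal H_l\circ\varphi^1_l$ by Taylor's formula. The
  first group of terms defines $\Omega_{l+1}$. The second is $O(|y|^2)$.
  The affine part of the third is $R_{l+1}$, and the remaining terms make
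  up $Q_{l+1}$.

  The vector $\Omega_l$ enters $F$ and $G$ only through $\mathcal D$. By
  Cauchy's inequalities, each use of $\mathcal D$, of a bracket, or of
  composition with $\varphi^t_l$ costs a fixed fraction of
  $\rho_l-\rho_{l+1}$ and a fixed power of $2^l/\gamma$. So there are
  constants $a,C$ such that, with $\Gamma_l=C(2^l/\gamma)^a$ and as long
  as $\Gamma_l\eta_l\le1$, the norms of $\Omega_{l+1}-\Omega_l$,
  $Q_{l+1}-Q_l$, $\varphi^1_l-\mathrm{id}$ and its $(x,y)$-derivative are
  at most $\Gamma_l\eta_l$, and
  \[ \eta_{l+1}\le\Gamma_l\eta_l^2 . \]
  Choose $\gamma^a=\eta^{1/4}$. For small $\eta$, induction gives
  $\eta_l\le(C\eta)^{(3/2)^l}$ and $\sum\Gamma_l\eta_l=O(\eta^{3/4})$.
  This maintains \eqref{eq:induction}. It also implies that
  $\varphi_0^1\circ\dots\circ\varphi_l^1$ converges in $C^1$, on the
  domain with $\rho=\frac14$, to a map $\Phi=\mathrm{id}+O(\eta^{3/4})$.
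  On $\Pi'=\bigcap\Pi_l$,
  $\mathcal H\circ\Phi=\Omega_\infty\cdot y+O(|y|^2)$. Let
  $K=\Phi|_{y=0}$. All Fourier modes lie in $\Lambda$, so $\Phi$ commutes
  with $x\mapsto x+t\m$.

  Finally, Pyartli's lemma (\cite{Pyartli}, \cite[Theorem 17.1]{Russmann})
  states that the bounds \eqref{eq:divisors} imply that
  $\set{|f_{k,l}|<t}$ has measure at most $Ct^{1/\mu}$, with $C$ depending
  only on those bounds, $\mu$ and $\Pi$. So $\Pi\setminus\Pi'$ has measure
  at most $C\sum_{l,k}\gamma_l^{1/\mu}|k|^{-n-1}=O(\gamma^{1/\mu})$.
\end{proof}

\subsection{Tori near zonal flows}

\begin{theorem}\label{thm:criterion}
  Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold provided that
  \begin{enumerate}
  \item[(A)] there is a non-resonant zonal flow; and
  \item[(B)] if $k\in\C^n$, $k\cdot\m=0$, and both $k\cdot\omega$ and $Bk$
    vanish on a non-empty open set of non-resonant flows, then $k=0$.
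  \end{enumerate}
\end{theorem}

\begin{proof}
  {\em The tori.} The real, non-resonant, spectrally stable flows form an
  open set. By (A), it contains almost every spectrally stable flow. Cover
  it by countably many small closed cubes $\mathcal W$. Over each, the
  construction of \eqref{eq:bnf} can be made real: the Hermitian points of
  $\Sigma_w$ are given by $\zeta_\alpha=\sigma_\alpha\bar z_\alpha$ for
  fixed signs $\sigma_\alpha$. Put
  $z_\alpha=\sqrt{\sigma_\alpha I_\alpha}\,e^{\mathrm{i}x_\alpha}$. Then
  \eqref{eq:zeitlin} becomes $\dot x=\partial_IH$, $\dot I=-\partial_xH$.

  Let $\Pi=\mathcal W\times\prod_\alpha\sigma_\alpha[0,1]$, with points
  $\xi=(w,J)$. Let $\mathcal V$ be spanned by the components of
  $\omega(w)$ and $B(w)J$, and let $\mu$ be as in \eqref{eq:index}. For
  small $\varepsilon>0$ put $\nu=\varepsilon^{1/(4\mu+8)}$ and
  $I=\varepsilon(J+\nu y)$. After a rescaling of time, the hamiltonian in
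  $(x,y)$ is $H/(\varepsilon^2\nu)$. Up to a constant, this is
  \[ \Omega\cdot y+\tfrac\nu2\,y\cdot By+R,\qquad
     \Omega=\varepsilon^{-1}\omega(w)+B(w)J . \]
  Multiply $R$ by a cut-off in $J$ that vanishes if some
  $|J_\alpha|\le2\nu$ and is $1$ if all $|J_\alpha|\ge3\nu$. Cauchy's
  inequalities give
  $\|R\|_1\le C\varepsilon^{1/2}\nu^{-\mu-2}=C\varepsilon^{1/4}=:\eta$.

  Setting $J=0$ shows that
  $\varepsilon^{-1}|k\cdot\omega|_\Pi\le|k\cdot\Omega|_\Pi$. Hence
  \[ |k\cdot\omega|_\Pi+|k\cdot BJ|_\Pi\le3\,|k\cdot\Omega|_\Pi . \]
  By (B), the left-hand side is a norm on the hyperplane $k\cdot\m=0$. So
  Lemma~\ref{lem:kam} applies, with constants independent of
  $\varepsilon$.

  Write $K=(K^x,K^y)$. The map $(x,w,J)\mapsto(K^x,w,J+\nu K^y)$ is within
  $\eta^{1/2}$ of the identity in $C^1$. It is therefore injective, with
  Jacobian $1+O(\eta^{1/2})$. Restrict it to those $\xi\in\Pi'$ with all
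  $|J_\alpha|\ge3\nu$. The image is a compact union of invariant tori,
  written in the coordinates $(x,w,I/\varepsilon)$. It covers
  $\T^n\times\Pi$ except for a set of measure $O(\varepsilon^{\kappa'})$,
  for some $\kappa'>0$.

  Let $\theta_\varepsilon(w)$ be the fraction of the real polydisc
  $\set{|z_\alpha|^2\le\varepsilon}\subset\Sigma_w$ that these tori miss.
  Then $\int_{\mathcal W}\theta_\varepsilon=O(\varepsilon^{\kappa'})$.
  This is summable over $\varepsilon=2^{-l}$, so $\theta_{2^{-l}}(w)\to0$
  for almost every $w\in\mathcal W$. For such $w$, the tori have density
  $1$ at $w$ in the real part of $\Sigma_w$.

  Let $\mathcal T$ be the union of all rotations of these tori, over all
  the cubes and all large $l$. It is $\sigma$-compact. The vectors
  $[S_\pm,w]$ span a complement to the tangent space of $\Sigma_w$. So,
  near $w$, $O_w$ is the product of the real part of $\Sigma_w$ with a
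  two-parameter family of rotations. Theorem~\ref{thm:main} follows.

  {\em The levels.} For almost every orbit, its decreasing zonal flow $w$
  is one of the density points just found. The Hessians of $H$ and $L_3$
  on $\Sigma_w$ are not proportional, because the frequencies in a block
  are distinct. So the analytic map $(H,L):O_w\to\R^4$ has rank $4$
  somewhere, and hence almost everywhere. By the coarea formula, Liouville
  measure is an integral of microcanonical measures against an absolutely
  continuous measure on $\R^4$.

  The critical points of $L_3$ on $O_w$ are diagonal, so $w$ is its unique
  maximum. This maximum is non-degenerate, since for Hermitian $X$
  \[ L_3(e^{\mathrm{i}X}we^{-\mathrm{i}X})
     =L_3(w)-\sum_{j<k}(k-j)(w_j-w_k)|X_{jk}|^2+O(|X|^3). \]
  The set $\set{|L|>L_3(w)-\varepsilon}\subset O_w$ fibres equivariantly
  over the sphere of directions of $L$. Its fibre in $\Sigma_w$ lies
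  between two balls about $w$ with radii comparable to
  $\sqrt\varepsilon$. The fraction of this set that $\mathcal T$ occupies
  therefore tends to $1$ as $\varepsilon\to0$. The set is a union of
  levels of $(H,L)$, so the first claim of Corollary~\ref{cor:main}
  follows.

  The orbit of a point of $\mathcal T$, under the flow and the rotations
  about $L$, stays in an $n$-torus. As $n<2n-2$, it is nowhere dense in
  its level. Ergodicity would make almost every orbit dense.
\end{proof}

\section{Non-degeneracy}\label{sec:nondeg}

It remains to verify (A) and (B). Both concern analytic functions, so they
can be tested near the polar vortex $e_1$, although $e_1$ itself is not
regular.

\subsection{Monodromy of the frequencies}

Continuation along a loop in $\mathcal U$ based at $e_1$ permutes the
modes of each block. Let $\mathcal G$ be the resulting permutation group.
The following observation is used repeatedly. Suppose that $Z'\ni e_1$ is
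a linear subspace and that a mode is fixed by all loops in
$Z'\cap\mathcal U$. Then its frequency is single-valued there and is
$O(|w|)$. By the theorems of Riemann and Liouville it is a linear form on
$Z'$, and by continuity this form is an eigenvalue at every point of $Z'$.

\begin{lemma}\label{lem:symmetric}
  $\mathcal G$ acts on each block as the full symmetric group.
\end{lemma}

\begin{proof}
  Fix $m$ and let $Z_r=\set{w\mid d_j=0\text{ for }j>r}$,
  $0\le r\le N-m$. If $r\ge1$, then $Z_r$ contains $e_1$, and the $q_j$
  with $j>r$ are eigenvalues of $M_m$ on $Z_r$. So loops in
  $Z_r\cap\mathcal U$ permute the modes $(m,j)$ with $j\le r$. We show by
  induction that they induce every permutation of these modes. This is
  trivial when there is one such mode. For the inductive step, it suffices
  to show that some loop moves $(m,r)$.

  Suppose that none does. By \eqref{eq:domega},
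  \begin{equation}\label{eq:linear}
    \omega_{m,r}=q_r-a_{m,r}\,d_r\qquad\text{on }Z_r .
  \end{equation}
  The form $d_r$ is not zero on $Z_r$. So $a_r(w)=a_{m,r}$ at every
  $w\in Z_{r-1}$ to which Lemma~\ref{lem:perturb} applies with $j=r$.

  {\em The case $m=1$, $r\ge3$.} At $w=e_1+e_2$ only $d_2$ is non-zero.
  The eigenvalues of $M_1(w)$ are $\frac{N-2}{N-1}\ge\frac34$, $0$, and
  $\frac2j$ for $j\ge3$. So $q_r=\frac2r$ is simple. Formula \eqref{eq:a}
  gives $a_r(w)=\frac{r-2}{N-2}$. As $r<N$, this differs from
  $a_{1,r}=\frac{r-1}{N-1}$, a contradiction.

  {\em The case $m\ge2$, $r\ge2$.} The function $a_r(w)$ is constant on
  $Z_1$ near $e_1$. By \eqref{eq:a}, $q_1-q_r$ is a multiple of $d_1$ on
  $Z_1$, and so $q_1=q_r$ on $Z_0$. For any $m$-periodic sequence
  $\theta$, the flow $w_j=\theta_j-\theta_{j-1}$ lies in $Z_0$ and has
  \[ u_j=\frac{\theta_j-\theta_0}j+\frac{\theta_j-\theta_N}{N-j}. \]
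  If $m\nmid N$, let $\theta$ be the indicator of $m\Z$. Then
  $u_j=1/(N-j)$ if $m\mid j$, and $u_j=-1/j$ otherwise. So
  $q_{j+1}-q_j=u_{j+m}-u_j>0$, a contradiction. If $m\mid N$, let $\theta$
  be the indicator of $1+m\Z$. Then $q_1=N/b_1$ and $q_r=N/b_j$, where
  $j>1$ is the member of $1+m\Z$ in $[r,r+m-1]$. Equality requires
  $j=N-1$, which forces $m=2$ and $r=N-2$.

  In this last case $Z_r=Z$. At $-e_N$, the form \eqref{eq:linear} equals
  $\frac32-a_{2,N-2}$, which lies in $(\frac56,1)$ by \eqref{eq:a2}. But
  by Lemma~\ref{lem:perturb} the eigenvalues of $M_2(-e_N)$ are $1$ and
  numbers that are at most $\frac56$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:relations}
  If $k\in\C^n$ and $k\cdot\omega$ vanishes on a non-empty open subset of
  $\mathcal U$, then $k$ is constant on each block.
\end{lemma}

\begin{proof}
  Since $\mathcal U$ is connected, one may assume that the subset is a
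  neighbourhood of $e_1$. The vectors $k$ with this property form a
  $\mathcal G$-invariant subspace $\mathcal R$. Let $U_m$ be the space of
  vectors that are supported on the $m$-th block and have sum zero. Then
  $\C^n$ is the direct sum of the block-constant vectors, on which
  $\mathcal G$ acts trivially, and $U_1,\dots,U_{N-2}$. By
  Lemma~\ref{lem:symmetric}, the latter are non-trivial irreducible
  representations. Their dimensions are distinct, except that
  $\dim U_1=\dim U_2$.

  To separate these two, consider the plane $w=w_1e_1+w_2e_2$. It is the
  space $Z_2$ for $m=1$, so loops in it fix the first block pointwise. On
  this plane $\omega_{2,1}$ and $\omega_{2,2}$ are the eigenvalues of the
  leading $2\times2$ submatrix of $M_2$. By \eqref{eq:uqd} and
  \eqref{eq:entries}, its discriminant is
  \begin{multline*}
    \left(\frac{w_1}6+\frac{(N-7)\,w_2}{6(N-1)}\right)^2
    +\frac{(N-3)\,w_1w_2}{3(N-1)}\\
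    =\frac1{36}\left(w_1^2+\frac{14N-50}{N-1}\,w_1w_2
    +\frac{(N-7)^2}{(N-1)^2}\,w_2^2\right).
  \end{multline*}
  This is a square only if $14N-50=\pm2(N-7)$, that is, if $N=3$ or $4$.
  So the two frequencies are not linear, and some loop in the plane
  exchanges them. Thus $U_1$ and $U_2$ are not isomorphic.

  It follows that $\mathcal R$ is the sum of a space of block-constant
  vectors and some of the $U_m$. It contains no $U_m$, because the
  frequencies in a block are distinct.
\end{proof}

\begin{theorem}\label{thm:A}
  Condition {\rm(A)} holds.
\end{theorem}

\begin{proof}
  Otherwise some $k\in\Lambda$ with $0<|k|\le4$ has $k\cdot\omega=0$ near
  $e_1$, and so $k$ is constant on blocks. Since $k\cdot\m=0$, it is
  non-zero on at least two blocks. As $n_1\ge3$, these are the block of
  size $1$, whose wave number is $N-1$, and one block of size $2$ or $3$.
  In the first case $2(N-2)$ equals $N-1$ or $2(N-1)$. In the second,
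  $N-1=3m$, where $m=N-3$, or $m=1$ and $N=5$. None of these is possible
  for $N\ge5$.
\end{proof}

\begin{remark}[Identical resonances]\label{rem:resonances}
  The frequencies in the $m$-th block add up to
  \begin{equation}\label{eq:trace}
    t_m=\tr M_m=\sum_j\left(q_{m,j}-d_{m,j}/m\right).
  \end{equation}
  These $N-1$ rational linear forms are unchanged by the reflection
  $w_j\mapsto-w_{N+1-j}$, so they span a space of dimension at most
  $\lfloor N/2\rfloor$. Hence at least $\lceil N/2\rceil-2\ge1$
  independent vectors $k\in\Lambda$ satisfy $k\cdot\omega\equiv0$. The
  matrix $B$ cannot be left out of (B).
\end{remark}

\subsection{Three-wave resonances}

Fix the mode $\alpha=(1,N-1)$. For $1\le m\le N-3$ put $i=N-1-m\ge2$ and
\[ \beta_m=(m,i),\qquad\gamma_m=(m+1,i),\qquad
   T_m=(\set{\alpha,\beta_m},\gamma_m). \]
One has $q_\alpha+q_{\beta_m}=q_{\gamma_m}$. So $\delta_{T_m}(e_1)=0$ and,
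by \eqref{eq:domega},
\begin{equation}\label{eq:ddelta}
  \D\delta_{T_m}\big|_{e_1}=(a_{\gamma_m}-a_{\beta_m})\,w_i
  +(a_{\beta_m}-a_\alpha)\,w_{N-1}+(a_\alpha-a_{\gamma_m})\,w_N .
\end{equation}

\begin{lemma}\label{lem:distinct}
  The coefficient of $w_i$ in \eqref{eq:ddelta} is non-zero. So are the
  other two, provided that $(N,m)\ne(5,2)$.
\end{lemma}

\begin{proof}
  One has $a_\alpha=\frac{N-2}{N-1}\ge\frac34$. If $m=1$, then
  $a_{\beta_m}=\frac{N-3}{N-1}$ is $\frac12$ or at least $\frac35$, and
  \eqref{eq:a2} shows that the three numbers are distinct. If $m\ge2$,
  then \eqref{eq:a-values}, \eqref{eq:entries} and
  $\binom{N-1}{m+1}\ge4$ give
  \[ a_{\gamma_m}\le\frac1{m+1}+\frac{6}{16(m+1)^2}<\frac1m<a_{\beta_m}. \]
  If also $N\ge6$, then $\binom{N-1}m\binom{N-2}m\ge20$, and so
  $a_{\beta_m}\le\frac12+\frac9{40}<\frac45\le a_\alpha$.
\end{proof}

Assume that $(N,m)\ne(5,2)$. The equation $\delta_{T_m}=0$ then defines a
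germ $\mathcal S_m$ of a smooth hypersurface at $e_1$.

\begin{lemma}\label{lem:separation}
  Let $T=(\set{\alpha,\beta},\gamma)\ne T_m$ be a triad with
  $m_\beta\ge m$ or $\beta=\alpha$. Then $\delta_T$ does not vanish
  identically on $\mathcal S_m$.
\end{lemma}

\begin{proof}
  Write $\beta=(p,j)$ and $\gamma=(p+1,l)$. Then $p\le N-2$,
  $l\le N-1-p$, and
  \[ \delta_T(e_1)=\frac1{N-1}+\lambda_{p,j}-\lambda_{p+1,l}. \]
  We show that either this is non-zero, or $\D\delta_T|_{e_1}$ is non-zero
  on a vector in the span of $e_1,\dots,e_{i-1}$. Such vectors are tangent
  to $\mathcal S_m$, by \eqref{eq:ddelta}.

  {\em Case 1: $l=1$.} If $p\ge2$, then $\lambda_{p,j}\le h_{p-1}$ and
  $\delta_T(e_1)\le\frac1{N-1}-\frac1p<0$. If $p=1$, then
  $\delta_T(e_1)\le\frac14+\frac12-1<0$.

  {\em Case 2: $2\le l\le j$.} Here
  $\delta_T(e_1)\le\frac1{N-1}-\frac1{l+p}\le0$, and $\delta_T(e_1)=0$
  only if $j=l=N-1-p$. In that event $T=T_p$ with $p>m$, so $j<i$. By
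  Lemma~\ref{lem:distinct}, $\D\delta_T(e_j)\ne0$.

  The first two cases include $\beta=\alpha$, so from now on $p\ge m$.

  {\em Case 3: $2\le j<l$.} Here $j\le N-2-p<i$. The vector $v=e_j-e_1$
  has $u_s(v)=0$ for all $s\ge j$. So \eqref{eq:domega} gives
  $\D\delta_T(v)=-a_{p,j}\ne0$.

  {\em Case 4: $j=1$ and $l\ge2$.} Here $p\ge2$. By \eqref{eq:spectrum},
  \begin{align*}
    \lambda_{p,1}-\lambda_{p+1,2}&=1-\tfrac1p-\tfrac1{p+1}-\tfrac1{p+2},\\
    \lambda_{p,1}-\lambda_{p+1,l}
      &\ge\tfrac32-\tfrac1p-\dots-\tfrac1{p+3}>0\qquad(l\ge3).
  \end{align*}
  The first expression is positive for $p\ge3$ and is $-\frac1{12}$ for
  $p=2$. So $\delta_T(e_1)\ne0$ unless $p=l=2$ and $N=13$. In that event
  $i\ge10$, and one differentiates along $e_2$. Subtracting
  \eqref{eq:domega} from the trace gives
  \[ \D\omega_{2,1}(e_2)=q_{2,1}(e_2)+\left(a_{2,2}-\tfrac12\right)
     =\tfrac5{12}+\tfrac5{12}. \]
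  Also $\D\omega_\alpha(e_2)=\frac1{12}$ and
  $\D\omega_{3,2}(e_2)=\frac{13}{12}-a_{3,2}$. Hence
  $\D\delta_T(e_2)=a_{3,2}-\frac16$, which is positive by
  \eqref{eq:a-values}.
\end{proof}

\begin{lemma}\label{lem:residue}
  $V_{T_m}V'_{T_m}\ne0$ at every regular point of $\mathcal S_m$ close
  enough to $e_1$.
\end{lemma}

\begin{proof}
  The eigenvectors in \eqref{eq:coupling} can be chosen continuously near
  the simple flow $e_1$. By Lemma~\ref{lem:coupling}, it is enough to show
  that \eqref{eq:coupling} is non-zero at $e_1$. If $X$ lies on the first
  diagonal and $X'$ on the $m$-th, then
  \[ [X,X']_i=X_iX'_{i+1}-X'_iX_{N-1}. \]
  By Lemma~\ref{lem:perturb}, $Y_{\gamma_m}$ is the $i$-th coordinate,
  $X_\alpha$ is supported on $\set{1,N-1}$, and $X_{\beta_m}$ is supported
  on $\set{1,i}$. So \eqref{eq:coupling} equals
  $(AX_{\beta_m})_i-(AX_\alpha)_{N-1}=a_{\beta_m}-a_\alpha$. This is
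  non-zero by Lemma~\ref{lem:distinct}.
\end{proof}

\begin{theorem}\label{thm:B}
  Condition {\rm(B)} holds.
\end{theorem}

\begin{proof}
  Let $k$ be as in (B). By Lemma~\ref{lem:relations}, it has a constant
  value $c_m$ on the $m$-th block. The non-resonant flows form a connected
  set and $k$ is unchanged by relabelling, so $Bk=0$ at all of them.

  Let $1\le m\le N-3$ with $(N,m)\ne(5,2)$, and suppose that
  $c_1=\dots=c_m$. The form \eqref{eq:ddelta} has three non-zero
  coefficients, so no difference $w_j-w_l$ with $j\ne l$ vanishes
  identically on $\mathcal S_m$. Hence there is a regular point
  $w^*\in\mathcal S_m$, as close to $e_1$ as desired, at which none of the
  $\delta_T$ of Lemma~\ref{lem:separation} vanishes. Every remaining triad
  $T\ne T_m$ in \eqref{eq:poles} has $m_\beta<m$ and $\beta\ne\alpha$, so
  $k_T=0$. Multiply \eqref{eq:poles} by $\delta_{T_m}$ and let $w\to w^*$
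  through non-resonant flows. The result is
  \[ (c_{m+1}-c_m)\,V_{T_m}(w^*)\,V'_{T_m}(w^*)=0 . \]
  By Lemma~\ref{lem:residue}, $c_{m+1}=c_m$. Therefore
  $c_1=\dots=c_{N-2}$ if $N\ge6$, and $c_1=c_2$ if $N=5$.

  Next, $\sum c_mt_m=0$ on $Z$. At $w=S_3$ one has $u_j=N/2$ and
  $d_{m,j}=m$, so $t_m=(N-m)(mN/2-1)$ by \eqref{eq:trace}. Together with
  $k\cdot\m=0$, this gives
  \begin{equation}\label{eq:final}
    \sum_{m=1}^{N-1}m(N-m)\,c_m=c_1,\qquad
    \sum_{m=1}^{N-1}(N-m)\,c_m=\tfrac N2\,c_1 .
  \end{equation}
  If $N\ge6$, the second equation says that
  $c_{N-1}=-\frac12(N^2-2N-2)\,c_1$. The first then becomes
  $(N-2)(N-3)(2N+1)\,c_1=0$, so $k=0$.

  If $N=5$, then \eqref{eq:final} gives $c_4=-c_3=\frac92c_1$. By
  \eqref{eq:spectrum}, $(t_1,\dots,t_4)=\frac1{12}(13,29,31,22)$ at $e_1$.
  So $0=\sum c_mt_m(e_1)=c_1/8$, and again $k=0$.
\end{proof}

Theorems~\ref{thm:criterion}, \ref{thm:A} and~\ref{thm:B} together prove
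Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\begin{remark}[Small angular momentum]\label{rem:two-vortices}
  Let $w=xe_1+ye_N$ with $x,y\in\R$, so that there is a vortex at each
  pole. For $m\le N-2$, only the first and last rows of $M_m(w)$ have
  off-diagonal entries. The corresponding $2\times2$ submatrix has the
  discriminant
  \[ (x+y)^2(\lambda_{m,1}-\lambda_{m,N-m})^2-4xy\,(A_m)_{1,N-m}^2 . \]
  By \eqref{eq:gap} and \eqref{eq:entries},
  $|\lambda_{m,1}-\lambda_{m,N-m}|\ge(A_m)_{1,N-m}$, with equality when
  $m=1$. So the discriminant is non-negative and $w$ is spectrally stable.
  Since $e_1$ is simple, so is $w$ for all but finitely many ratios $x:y$,
  and then all nearby real zonal flows are spectrally stable.
  Theorem~\ref{thm:main} therefore gives positive measure sets of tori
  arbitrarily close to $e_1+e_N$, where $L=0$ and $H>0$.
\end{remark}

\end{document}
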